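# Inelastic tunneling and geometric conversion of dark solitons in the modified nonlinear Schrödinger equation with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dark soliton crossing an inhomogeneous fiber section governed by the variable coefficient modified nonlinear Schrödinger equation (Vc-MNLSE). Dispersion, Kerr nonlinearity, self-steepening and gain may vary independently within the defocusing regime. For a smooth barrier of large width $1/\varepsilon$ and arbitrary height, we prove that every gray or black soliton tunnels without shock formation and follows an explicit law. After a radiation shelf is subtracted, the error in the energy norm is $O(\varepsilon)$. The radiated energy is $\varepsilon W+O(\varepsilon^{3/2})$, and $W>0$ unless the two effective coefficients of the equation are constant. The tunneling law admits no adiabatic invariant, and a barrier with identical ends can convert any dark soliton into any other.

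## 1. Introduction

A dark soliton is an intensity dip carried by a continuous wave in a normally dispersive fiber. For ultrashort pulses, self-steepening (SS) must be included. If the fiber also varies along its length, the envelope obeys the Vc-MNLSE

$$iq_\xi-\tfrac12D(\xi)q_{\tau\tau}+R(\xi)|q|^2q+iS(\xi)(|q|^2q)_\tau+ip(\xi)q=0. \tag{1}$$

Here $D$, $R$, $S$ and $p$ describe dispersion, Kerr nonlinearity, SS and loss.

Musammil *et al.* [1] studied the dark solitons of Eq. (1) by Hirota's method. They reported that a soliton regains its shape after a dispersion or nonlinearity barrier, an effect called nonlinear tunneling. Similar statements continue to appear for related models [2]. With constant coefficients the equation is integrable, and its dark $N$-soliton solutions are known [3,4]. Exact solutions also exist when the coefficients obey special constraints [5]. However, the barriers of [1] vary precisely the ratios that the bilinear calculation treats as constants, so these formulas do not decide what a barrier does.

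Formal perturbation theory gives adiabatic equations for dark solitons, both without SS [6–8] and with it [9,10]. It also predicts a shelf on each side of the pulse [7,8]. On the rigorous side, Muñoz [11] proved inelasticity for bright solitons in a slowly varying medium. The closest rigorous work is that of Holmer and Malik [12], on the cubic equation in a slowly varying momentum field. For gray solitons that stay away from the black one, they obtain an error of order $\sqrt\varepsilon$, a matching lower bound, and weak convergence of the radiation to an acoustic field.

In this paper we treat Eq. (1) with no integrability constraint, and obtain three results.

1. We justify a tunneling law for all dark solitons, including those that are black or become black inside the barrier. The shelf is identified in the energy norm, and the radiated energy is found with its exact leading coefficient (Theorem 1).
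2. We show that no nontrivial wide barrier is transparent (Theorem 2).
3. We show that with SS the output depth depends on the path followed by the coefficients, and can be prescribed at will (Theorem 3).

That the changing mass and phase jump of the soliton feed the shelf is an idea from [7,12]. Our proof combines the energy–momentum method [13,14] with a relative energy argument in the spirit of [15].

Section 2 presents the exact solitons and Sec. 3 their stability. Section 4 proves the tunneling theorem. Its consequences are discussed in Sec. 5, and Sec. 6 concludes.

## 2. Exact dark soliton solutions

Let $D>0$, and take a background of amplitude $a=a_0e^{-\int_0^\xi p}$ and frequency $k$. Put

$$t=\tfrac12\int_0^\xi D,\qquad \beta=\frac{2(R-kS)a^2}{D},\qquad \gamma=\frac{2Sa^2}{D},\qquad x=\tau-\int_0^t(\gamma-2k).$$

The substitution $q=a\,e^{ik\tau+i\int_0^t(k^2+\beta)}\,v^*(t,x)$ turns Eq. (1) into

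$$v_t=iv_{xx}-i\beta\eta v-\gamma(\eta v)_x,\qquad \eta=|v|^2-1. \tag{2}$$

We work throughout in the defocusing regime $\beta>0$, and set $\sigma=\sqrt{\gamma^2+2\beta}$ and $m=\gamma/\sigma\in(-1,1)$.

### 2.1 Energy and momentum

Write $\rho=|v|^2$ and $j=\operatorname{Im}(v^*v_x)$. Where $v\ne0$, let $\phi=\arg v$ and $u=\phi_x$. Define

$$H=\int\Big(|v_x|^2+\tfrac32\gamma\eta j+\tfrac12\gamma^2\rho\eta^2+\tfrac14\sigma^2\eta^2\Big),\qquad P=\int\Big(\eta u+\tfrac12\gamma\eta^2\Big).$$

If $v$ has zeros, $\int\eta u$ means $\lim_{\ell\to\infty}\big(\int_{-\ell}^\ell j-[\phi]_{-\ell}^{\ell}\big)$. This is defined modulo $2\pi$, and we follow a continuous branch. For a velocity $c$, put

$$\Lambda=H-(c-\tfrac\gamma2)P,\qquad J=2j+\tfrac32\gamma\rho\eta-(c-\tfrac\gamma2)\eta .$$

In the frame moving with velocity $c$, Eq. (2) reads $v_t=\mathcal F(v)$, where $\mathcal F$ is the right side of (2) plus $cv_x$. In polar variables this is

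$$\eta_t=-J_x,\qquad \phi_t=-\Lambda_\eta+\gamma J,\qquad J=\Lambda_u, \tag{3}$$

where $\Lambda_\eta,\Lambda_u$ are variational derivatives.

Let $\langle f_1,f_2\rangle=2\operatorname{Re}\int f_1^*f_2$, and let primes on functionals denote gradients for this pairing. Then

$$\mathcal F=-i\Lambda'+i\gamma Jv,\qquad 2\operatorname{Im}(v^*\Lambda')=-J_x,\qquad P'=-iv_x+\gamma\eta v. \tag{4}$$

These are polynomial identities, so they also hold at zeros of $v$. They give

$$\langle\Lambda',\mathcal F\rangle=-\gamma\int JJ_x=0,\qquad \langle P',\mathcal F\rangle=\langle v_x,\Lambda'\rangle-\gamma\int(\eta J)_x=0.$$

Hence $\Lambda$ and $P$ change only through their explicit coefficients. In particular,

$$\frac{dP}{dt}=\frac{\gamma_t}{2}\int\eta^2. \tag{5}$$

### 2.2 One-soliton solutions

Completing the square in $u$ gives

$$\Lambda=\int\frac{J^2+\eta_x^2+\Pi(\eta)}{4\rho},\qquad \Pi=\eta^2\big[\sigma^2\rho-(c-\gamma-\tfrac12\gamma\eta)^2\big]. \tag{6}$$

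With frozen coefficients, a soliton therefore satisfies $J=0$ and $\eta_x^2=\Pi(\eta)$. For $0<\theta<\pi$, put

$$c=\gamma+\sigma\cos\theta,\qquad \kappa=\sigma\sin\theta,\qquad 1+me^{i\theta}=Ne^{i\alpha},\quad |\alpha|<\pi/2 .$$

The dark soliton $V(x-ct)$, known from [3,4], has the Hirota form

$$V=\frac{GF}{F^{*2}},\qquad F=1+e^{\kappa x+i\alpha},\qquad G=1+e^{\kappa x+i(\alpha-2\theta)}. \tag{7}$$

Indeed,

$$\eta_V=-\frac{2\sin^2\theta}{N\cosh\kappa x+1+m\cos\theta}$$

solves $\eta_x^2=\Pi$. The relations $(\arg F)_x=-\gamma\eta_V/4$ and $(\arg G)_x=(c-\gamma/2)\eta_V/2\rho_V$ give $J=0$. The soliton is black when $\cos\theta=-m/2$, and this case follows by continuity. Thus $\Lambda'(V)=0$ and $J(V)=0$ for every $\theta$.

The denominator must be complex when $\gamma\neq0$. With the real denominator used in [1], the term $(\eta v)_x$ has a fourth-order pole in the complex $x$ plane that no other term cancels.

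Let

$$\mu=\int_0^1\frac{d\varsigma}{1+2\varsigma m\cos\theta+\varsigma^2m^2},\qquad\text{so that}\qquad \alpha=m\mu\sin\theta .$$

Integrating $\eta_V$ and $\eta_V^2$, and using $J=0$, gives the mass, phase jump, squared norm and momentum:

$$\begin{aligned}
M&=\int\eta_V=-\frac{4\mu\sin\theta}{\sigma}, & \Phi&=4\alpha-2\theta,\\
I&=\int\eta_V^2=\frac{8\sin\theta}{\sigma m^2}\big[1-\mu(1+m\cos\theta)\big], & P_V&=2\theta-2\alpha+\frac{2\alpha}{m^2}-\frac{2\sin\theta}{m}.
\end{aligned} \tag{8}$$

All singularities at $m=0$ are removable. From $\alpha_\theta=m(m+\cos\theta)/N^2$ and $\alpha_m=\sin\theta/N^2$ we obtain

$$\partial_\theta P_V=\frac{4\sin^2\theta}{N^2},\qquad \partial_mP_V=\frac{4\sin\theta}{m^2}\Big[\frac{1+m\cos\theta}{N^2}-\mu\Big]. \tag{9}$$

Thus $P_V$ increases from $0$ to $2\pi$ along the dark branch.

## 3. Stability of the one-soliton solution

### 3.1 Absence of shock formation

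**Lemma 1.** *Let $\beta(t),\gamma(t)$ be smooth and $v(0)-V\in H^\infty$. Equation (2) has a unique smooth solution with $v-V\in H^\infty$. It continues as long as $\|v\|_\infty+\|v_x\|_2+\|\eta\|_2$ stays bounded.*

*Proof.* In the equation for $f=v-V$, the operator $i\partial_x^2$ is skew-adjoint. The first-order part $-\gamma[(2\rho-1)f_x+v^2f_x^*]$ has a symmetric real coefficient matrix. The standard energy method [16,17] gives a unique local solution, which stays smooth while $\|f\|_{H^2}$ is bounded.

To bound this norm, let $\mathcal C=\int[\rho_x|v_{xx}|^2+\operatorname{Re}(vv_xv_{xx}^{*2})]$. Integration by parts gives

$$\frac{d}{dt}\|v_{xx}\|_2^2=-10\gamma\,\mathcal C+O(1+\|v_{xx}\|_2^2),$$

$$\frac{d}{dt}\int\rho\operatorname{Im}(v_x^*v_{xx})=2\mathcal C+O(1+\|v_{xx}\|_2^2).$$

The remainders are bounded by integrals of $|v_{xx}|^2$, $(|\eta|+1+|v_x|^2)|v_xv_{xx}|$ and terms with fewer derivatives. They are estimated using $\|v_x\|_\infty^2\le C\|v_{xx}\|_2$.

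The term $\mathcal C$ cancels in $\|v_{xx}\|_2^2+5\gamma\int\rho\operatorname{Im}(v_x^*v_{xx})$, which is the leading part of a conserved quantity of the integrable equation. Its second term is $O(\|v_{xx}\|_2)$, so Gronwall's inequality bounds $\|v_{xx}\|_2$. Equation (2) then bounds $\|f_t\|_2$. ∎

### 3.2 Coercivity of the energy

Let $(\theta,\gamma,\sigma)$ range over a compact set. Polar coordinates fail at a black soliton, so we use them only outside the core.

Choose $L$ with $|V|\ge\frac12$ for $|x|\ge L$. Let $\lambda$ be a smooth cutoff equal to $0$ for $|x|\le L$ and to $1$ for $|x|\ge2L$. For a field $w$ near $V$, put $n=|w|^2-|V|^2$. On each half-line $|x|\ge L$, let $b=\arg(w/V)$ be the continuous branch that is small at $|x|=L$. We describe $w$ by

$$z=(1-\lambda)(w-V)+\lambda V\Big(\frac{n}{2\rho_V}+ib\Big). \tag{10}$$

This is a smooth pointwise change of variables, tangent to the identity at $w=V$. For $|x|\ge L$ let

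$$U[z]=\big(2\operatorname{Re}(V^*z),\ \partial_x\operatorname{Im}(z/V)\big).$$

For $|x|\ge2L$ this equals $(\eta-\eta_V,\,u-u_V)$. The energy norm is

$$\|z\|^2=\|z\|^2_{H^1(|x|<2L)}+\int_{|x|>L}\big(|U|^2+U_{1,x}^2\big).$$

Write $\int'$ for integration over $|x|>2L$, and let $\kappa_0=\frac12\min\kappa$. We call an expression in $z,z_x$ *localized* if it is an integral with coefficients $O(e^{-\kappa_0|x|})$, or a value of $z$ at $\pm2L$. The Hessian $B$ of $\Lambda$ at $V$ is

$$B(z,z)=\int'\Big(U\cdot\mathsf AU+\tfrac12U_{1,x}^2\Big)+\text{localized},\qquad \mathsf A=\begin{pmatrix}\beta+\gamma(2\gamma-c)&2\gamma-c\\2\gamma-c&2\end{pmatrix}. \tag{11}$$

The matrix $\mathsf A$ is positive because $\det\mathsf A=\kappa^2$.

Fix a nonzero smooth bump $\chi\ge0$ supported in $|x|<L$, and consider the conditions

$$\langle\chi V_x,z\rangle=\langle i\chi V,z\rangle=0. \tag{12}$$

Their Gram matrix is invertible, since $|V|$ is not constant on any interval.

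**Lemma 2.** *Under (12), $\|z\|^2\le C\big[B(z,z)+C\langle P'(V),z\rangle^2\big]$, uniformly on the compact parameter set.*

*Proof.* The leading part of $B$ is $2|z_x|^2$ in the core, and $\mathsf A>0$. Hence $B$ is a coercive form plus a compact one.

Suppose first that $V$ is gray. By (6),

$$B(z,z)=\int\frac{(J'z)^2}{2\rho_V}+\int n\,\mathcal Ln,$$

where $J'$ is the linearization of $J$, $n=2\operatorname{Re}(V^*z)$, and $\mathcal L$ is a Sturm–Liouville operator. Its null function $\eta_{V,x}$ has exactly one zero, so $\mathcal L$ has one negative eigenvalue. Thus $B$ has no two-dimensional negative subspace.

Differentiating $\Lambda'(V)=0$ in $\theta$ gives $B(V_\theta,z)=-\kappa\langle P',z\rangle$. By (9), $B(V_\theta,V_\theta)=-\kappa\,\partial_\theta P_V<0$. Therefore $B\ge0$ on the $B$-orthogonal complement of $V_\theta$, which means that

$$B(z,z)+\frac{\kappa}{\partial_\theta P_V}\langle P',z\rangle^2\ge0. \tag{13}$$

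For smooth compactly supported $z$, the left side is continuous in $\theta$. Such $z$ are dense in the energy norm, so (13) also holds at the black soliton.

Now double the second term of (13). A null vector of the resulting form has $\langle P',z\rangle=0$ and $B(z,\cdot)=0$. It therefore solves the regular second-order ODE $\Lambda''z=0$.

On $x>L$, this ODE says that $J'z$ is constant, hence zero because it is square integrable. Then $\mathcal Ln=0$ there, and the Wronskian shows that $n$ is a multiple of $\eta_{V,x}$. So $z$ is a combination of $V_x$ and $iV$ on $x>L$, and everywhere by ODE uniqueness. Conditions (12) force $z=0$.

A positive form that is coercive up to a compact part is coercive. The forms depend continuously on the parameters, which gives uniformity. ∎

## 4. Nonlinear tunneling effect

By a *barrier* we mean smooth functions $\beta>0$ and $\gamma$ of $s=\varepsilon t$ that are constant for $s\le0$ and for $s\ge s_1$. Their variation need not be small or of one sign, so wells are included. Such functions arise when $D,R,S$ and $p/\varepsilon$ depend on $\varepsilon\xi$. A dot denotes $d/ds$.

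### 4.1 Tunneling law and radiation shelf

The balance (5) suggests the law

$$\boxed{\ \dot P_V=\tfrac12I\,\dot\gamma\ } \tag{14}$$

with $P_V$ and $I$ given by (8). By (9), it is a regular ODE for $\theta(s)$.

The formula for $\eta_V$ gives $I\le C\sin^3\theta$, and (9) gives $\sin^3\theta\le C\min(P_V,2\pi-P_V)$. Hence $\theta$ never reaches $0$ or $\pi$, whatever the height of the barrier. From now on $V$ is the soliton with parameters $(\theta,\gamma,\sigma)(s)$.

Let $\mathbf Q=(M,\Phi)$ and $\mathsf T=\begin{pmatrix}0&1\\1&-\gamma\end{pmatrix}$. The shelf $Z(s,X)\in\mathbb R^2$ and its energy are defined by

$$Z_s+\mathsf{TA}Z_X=-\dot{\mathbf Q}\,\delta(X),\qquad Z(0,\cdot)=0,\qquad W(s)=\tfrac12\int Z\cdot\mathsf AZ\,dX. \tag{15}$$

The matrix $\mathsf{TA}$ has eigenvalues $\sigma(\pm1-\cos\theta)\neq0$. The solution has bounded support for $s\le s_1$ and is smooth up to each side of $X=0$.

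To see the smoothness, subtract a cutoff of $\mathbf 1_{X>0}\sum_{l\le l_0}Z^{(l)}(s)X^l$, where $\mathsf{TA}Z^{(0)}=-\dot{\mathbf Q}$ and $(l+1)\mathsf{TA}Z^{(l+1)}=-\dot Z^{(l)}$. The remainder solves a symmetrizable hyperbolic system with an $H^{l_0}$ source, and $l_0$ is arbitrary.

Put $g=\mathsf AZ$, $g^\pm=g(s,0^\pm)$ and $\bar g=\frac12(g^++g^-)$. Equation (15) gives

$$g_2^+-g_2^-=-\dot M,\qquad g_1^+-g_1^-=-\dot\Phi-\gamma\dot M,\qquad g_s+\mathsf{AT}g_X=\dot{\mathsf A}Z\quad(X\ne0), \tag{16}$$

$$\dot W=\tfrac12\int Z\cdot\dot{\mathsf A}Z\,dX-\bar g\cdot\dot{\mathbf Q}. \tag{17}$$

Let $z_{\rm sh}$ be the perturbation that vanishes for $|x|\le L$ and has $U[z_{\rm sh}]=\varepsilon\lambda(x)Z(s,\varepsilon x)$. Its norm is $O(\sqrt\varepsilon)$.

Beyond the barrier, we define the *radiated energy* as $\mathcal E=H(v)-H(V_*)$, where $V_*$ is the dark soliton with the same momentum as $v$. It is conserved there and vanishes on every dark soliton.

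**Theorem 1.** *Fix a barrier and any $\theta(0)\in(0,\pi)$. There are $C,\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$. Let $v(0)-V\in H^\infty$ with $\|v(0)-V\|_{H^1}\le\varepsilon$. Then the solution is smooth for all $t\ge0$. There are a position $y(t)$ and a phase $\vartheta(t)$ for which the coordinate $z$ of $w=e^{-i\vartheta}v(t,\cdot+y)$ satisfies:*

*(a) For $0\le t\le s_1/\varepsilon$,*

$$\|z-z_{\rm sh}\|+|y_t-c|+\sup_x\big||w|^2-|V|^2\big|\le C\varepsilon .$$

*(b) For all $t\ge s_1/\varepsilon$,*

$$\|z\|\le C\sqrt\varepsilon,\qquad |\mathcal E-\varepsilon W(s_1)|\le C\varepsilon^{3/2}.$$

### 4.2 Asymptotic analysis

We now prove Theorem 1. The implicit function theorem determines $y$ and $\vartheta$ from (12). Put

$$r=z-z_{\rm sh},\qquad d=\|r\|+\varepsilon .$$

Then $r$ also satisfies (12), and $d(0)\le C\varepsilon$. We work on the maximal subinterval of $[0,s_1/\varepsilon]$ on which $d\le\sqrt\varepsilon$. Lemma 1 keeps the solution smooth there. In integrals over $x$, the functions $Z$ and $g$ are evaluated at $(s,\varepsilon x)$.

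Since $|z_{\rm sh}|+|\partial_xz_{\rm sh}|\le C\varepsilon(1+|x|)$, we have three rules for errors.

- **(E1)** $\|z\|^2\le C\varepsilon$ and $\sup|n|\le Cd$.
- **(E2)** A localized linear expression in $z$ is $O(d)$, and a localized quadratic one is $O(d^2)$.
- **(E3)** Cubic Taylor remainders of $\Lambda$ and $\Lambda_s$ are $O(d\|z\|^2)=O(\varepsilon d)$. Here $\Lambda_s$ is obtained by differentiating the coefficients of $\Lambda$ in $s$.

Rule (E3) holds because the densities are at most quadratic in derivatives. Each cubic term thus contains a factor $n$, or a factor $z$ in the core.

With $\nu=y_t-c$, the equation for $w$ is

$$w_t=\mathcal F(w)+\nu w_x-i\vartheta_tw. \tag{18}$$

Differentiating (12) and using $\mathcal F(V)=0$ gives $|\nu|+|\vartheta_t|\le Cd$.

**Step 1: the corrected energy.** Let $\omega(x)=\int_{-\infty}^x\dot\eta_V$. Define $\psi^{\rm o}=\lambda(x)[g(s,\varepsilon x)-g^\pm]$ for $\pm x>0$, and set

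$$\Gamma=\Gamma^{\rm i}+\Gamma^{\rm o},\qquad \Gamma^{\rm i}=i\dot V+(g_1^--\gamma\omega)V,\qquad \Gamma^{\rm o}=V\Big(\psi_1^{\rm o}-\frac{i\psi^{\rm o}_{2,x}}{2\rho_V}\Big).$$

Also put

$$\psi_2=g_2^--\omega+\psi_2^{\rm o},\qquad \psi_1=g_1^--\gamma\omega-\dot\phi_V+\psi_1^{\rm o},$$

the latter for $|x|\ge L$, where $\dot\phi_V=\operatorname{Im}(\dot V/V)$. Then $2\operatorname{Im}(V^*\Gamma)=-\psi_{2,x}$ everywhere, and $\Gamma=V(\psi_1-i\psi_{2,x}/2\rho_V)$ for $|x|\ge L$.

The function $\dot\phi_V$ tends to $0$ at $-\infty$ and to $\dot\Phi$ at $+\infty$. The jump conditions (16) therefore give

$$\psi=g(s,\varepsilon x)+O(e^{-\kappa_0|x|})\qquad(|x|\ge2L),$$

and the same holds for derivatives. Define

$$K=\langle\Gamma,z\rangle=\int\Big\{2(1-\lambda)\operatorname{Re}[\Gamma^*(w-V)]+\lambda(\psi_1n-\psi_{2,x}b)\Big\}. \tag{19}$$

An integration by parts shows that $K=\int'g\cdot U+\text{localized}$. Our Lyapunov functional is

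$$\mathcal G=\Lambda(w)-\Lambda(V)-\varepsilon K+\varepsilon W.$$

From (11) and (19),

$$B(z_{\rm sh},r)=\varepsilon\langle\Gamma,r\rangle+O(\varepsilon d),\qquad B(z_{\rm sh},z_{\rm sh})=2\varepsilon W+O(\varepsilon^2),\qquad \langle\Gamma,z_{\rm sh}\rangle=2W+O(\varepsilon).$$

With (E3), these imply

$$\mathcal G=\tfrac12B(r,r)+O(\varepsilon d). \tag{20}$$

**Step 2: evolution of $\Lambda$.** By Sec. 2.1 and $\Lambda'(V)=0$, the time derivative of $\Lambda(w)-\Lambda(V)$ is $\varepsilon[\Lambda_s(w)-\Lambda_s(V)]$. Differentiating $\Lambda'(V)=0$ in $s$ gives $\langle\Lambda_s'(V),z\rangle=-B(\dot V,z)$. Hence

$$\frac d{dt}[\Lambda(w)-\Lambda(V)]=\varepsilon\Big[-B(\dot V,z)+\tfrac12\int'U\cdot\dot{\mathsf A}U+O(d^2)\Big]. \tag{21}$$

**Step 3: evolution of $K$.** Inserting (18) and (3) into (19) gives

$$K_t=T_0+\nu T_1+\vartheta_tT_2-\varepsilon\langle\Gamma,\dot V\rangle+\varepsilon\int'g_s\cdot U+O(\varepsilon d). \tag{22}$$

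The last two terms come from the dependence of $\Gamma$ and $\psi$ on $s$, and

$$\begin{aligned}
T_0&=\int\big\{2(1-\lambda)\operatorname{Re}[\Gamma^*\mathcal F(w)]+(\lambda\psi_1)_xJ+\lambda\psi_{2,x}(\Lambda_\eta-\gamma J)\big\},\\
T_1&=\int\big\{2(1-\lambda)\operatorname{Re}[\Gamma^*w_x]+\lambda(\psi_1\eta_x-\psi_{2,x}u)\big\},\\
T_2&=\int\big\{2(1-\lambda)\operatorname{Re}[-i\Gamma^*w]+\lambda\psi_{2,x}\big\}.
\end{aligned}$$

*The phase term.* At $w=V$ we have $T_2=\int\psi_{2,x}=0$. So $T_2=O(d)$.

*The translation term.* At $w=V$ we have $T_1=\langle\Gamma,V_x\rangle$. Since $\psi^{\rm o}=O(\varepsilon|x|)$, the contribution of $\Gamma^{\rm o}$ is $O(\varepsilon)$. The other contribution vanishes by the tunneling law (14):

$$\langle\Gamma^{\rm i},V_x\rangle=\langle\dot V,-iV_x\rangle+\gamma\int\eta_V\dot\eta_V=\langle\dot V,P'(V)\rangle=\dot P_V-\tfrac12I\dot\gamma=0.$$

The part of $T_1$ depending on $z$ consists of localized terms and $-\varepsilon\int'g_X\cdot U$. The latter is $O(\sqrt\varepsilon\|z\|)=O(\varepsilon)$. Thus $T_1=O(d)$.

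*The source term.* Direct integration and (16) give

$$\langle\Gamma,\dot V\rangle=g_1^-\dot M-\tfrac12\gamma\dot M^2+g_2^+\dot\Phi+O(\varepsilon)=\bar g\cdot\dot{\mathbf Q}+O(\varepsilon).$$

*The main term.* The expression $T_0$ vanishes at $z=0$. After one integration by parts, its integrand involves only $z$ and $z_x$, and is at most quadratic in $z_x$. The coefficients are $O(\varepsilon+e^{-\kappa_0|x|})$. Its nonlinear part is therefore $O(d^2+\varepsilon\|z\|^2)=O(d^2)$.

By (4), its linear part is $\langle\Gamma,-i\Lambda''z+i\gamma(J'z)V\rangle$. We integrate by parts, using $2\operatorname{Im}(V^*\Gamma)=-\psi_{2,x}$ and $2\operatorname{Im}(V^*\Lambda''z)=-(J'z)_x$. The result is $-B(Y,z)$, where

$$Y=-i\Gamma+i\gamma\psi_2V=\dot V-i(g_1^--\gamma g_2^-)V+Y^{\rm o},\qquad Y^{\rm o}=-i\Gamma^{\rm o}+i\gamma\psi_2^{\rm o}V .$$

Now $B(iV,\cdot)=0$ and $U[Y^{\rm o}]=-\mathsf T\psi^{\rm o}_x$. Moreover $|Y^{\rm o}|+|Y^{\rm o}_x|\le C\varepsilon(1+|x|)$. So (11) gives

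$$T_0=-B(\dot V,z)+\varepsilon\int'\mathsf{AT}g_X\cdot U+O(d^2).$$

Collecting the terms of (22) and using (16), we obtain

$$K_t=-B(\dot V,z)+\varepsilon\int'\dot{\mathsf A}Z\cdot U-\varepsilon\,\bar g\cdot\dot{\mathbf Q}+O(d^2). \tag{23}$$

**Step 4: closing the estimate.** Combine (17), (21) and (23). The terms $B(\dot V,z)$ and $\bar g\cdot\dot{\mathbf Q}$ cancel, leaving

$$\mathcal G_t=\frac\varepsilon2\int'(U-\varepsilon Z)\cdot\dot{\mathsf A}(U-\varepsilon Z)+O(\varepsilon d^2)=O(\varepsilon d^2).$$

Next, (5) and (14) give

$$\frac d{dt}[P(w)-P_V]=\frac{\varepsilon\dot\gamma}{2}\int(2\eta_Vn+n^2)=O(\varepsilon d).$$

By (E1), $\langle P'(V),r\rangle=P(w)-P_V+O(\varepsilon)$. Initially $\mathcal G=O(\varepsilon^2)$ and $P(w)-P_V=O(\varepsilon)$. Lemma 2 and (20) now yield

$$d(s)^2\le C\Big(\varepsilon^2+\varepsilon d(s)+\int_0^sd^2\,ds'\Big).$$

Gronwall's inequality gives $d\le C\varepsilon$. For small $\varepsilon$ this improves the assumption $d\le\sqrt\varepsilon$, so the estimate holds on all of $[0,s_1/\varepsilon]$. This proves (a).

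At $s=s_1$ we have $P(w)-P_V=O(\varepsilon)$. Since $\langle\Gamma,r\rangle=O(\varepsilon^{-1/2}\|r\|)$, we also have

$$\Lambda(w)-\Lambda(V)=\mathcal G+\varepsilon K-\varepsilon W=\varepsilon W(s_1)+O(\varepsilon^{3/2}).$$

Both differences are conserved afterwards. Lemma 2, applied to $z$, gives $\|z\|^2\le C\varepsilon+C\|z\|^3$. By continuity and Lemma 1, the solution is global and $\|z\|\le C\sqrt\varepsilon$.

Finally, $\mathcal E=\Lambda(w)-\Lambda(V_*)$. The parameters of $V_*$ and $V$ differ by $O(\varepsilon)$, and $V$ is a critical point, so $\Lambda(V_*)-\Lambda(V)=O(\varepsilon^2)$. This proves (b). ∎

## 5. Results and discussions

### 5.1 Radiation loss

One might hope to shape a barrier so that the waves emitted at different points cancel. This is impossible.

**Theorem 2.** *For every dark soliton, $W(s_1)>0$ unless $\beta$ and $\gamma$ are both constant. Hence, for every nonconstant barrier and all sufficiently small $\varepsilon$, the output is not a pure dark soliton.*

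*Proof.* Suppose that $W(s_1)=0$. Then $Z$ vanishes at both $s=0$ and $s=s_1$. For $X\ne0$, Eq. (15) gives

$$\partial_X(Z\cdot\mathsf AZ)=-\partial_s(Z\cdot\mathsf T^{-1}Z)+\dot\gamma Z_1^2 .$$

So $\Sigma(X)=\int_0^{s_1}Z\cdot\mathsf AZ\,ds$ satisfies $|\Sigma_X|\le C\Sigma$ on each half-line. It vanishes for large $|X|$, hence everywhere. By (16), $\dot M=\dot\Phi=0$ for all $s$.

From $\Phi=4\alpha-2\theta$, $4\alpha=-\gamma M$ and the derivatives of $\alpha$, it follows that

$$\dot\theta=2\dot\alpha,\qquad \dot\gamma=\frac{\sigma\dot\alpha}{\mu\sin\theta},\qquad \dot m=\frac{(1-m^2)\dot\alpha}{\sin\theta}.$$

We substitute these into (14), using (8), (9) and $N^2=(1+m\cos\theta)^2+m^2\sin^2\theta$. This gives

$$0=\dot P_V-\tfrac12I\dot\gamma=4\,\frac{m^2\mu^2-(\mu-1)^2}{m^2\mu}\,\dot\alpha .$$

At $m=0$ the fraction equals $\sin^2\theta$. For $m\ne0$, comparing the integrand of $\mu$ with $(1\pm\varsigma|m|)^{-2}$ shows that

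$$\frac1{1+|m|}<\mu<\frac1{1-|m|},\qquad\text{that is,}\qquad |\mu-1|<|m|\mu .$$

The fraction is therefore always positive. Thus $\dot\alpha=\dot\theta=\dot\gamma=\dot m=0$, and $\dot M=0$ then gives $\dot\sigma=0$. ∎

For a low barrier, the loss has a closed form. Let $\beta$ and $\gamma$ differ from constants by $h$ times fixed smooth functions. Then

$$W(s_1)=\int_0^{s_1}\Big[\frac\sigma4\dot M^2+\frac1\sigma\Big(\dot\Phi+\frac\gamma2\dot M\Big)^2\Big]ds+O(h^3).$$

To see this, expand $Z$ in the eigenvectors $\big(1,(\pm\sigma-\gamma)/2\big)$ of $\mathsf{TA}$. The components of $\dot{\mathbf Q}$ in this basis are $Q_\pm=\frac12\dot M\pm(\dot\Phi+\frac\gamma2\dot M)/\sigma$. Integration along characteristics shows that $Z=O(h)$ and that the waves arriving at $X=0$ are $O(h^2)$. Equation (17) then gives $\dot W=\frac\sigma2(Q_+^2+Q_-^2)+O(h^3)$.

### 5.2 Dispersion and nonlinearity barriers

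Suppose that $S/R$ is constant, as in all the barriers of [1]. Then $(\gamma,\beta)$ moves along a fixed ray, and (14) becomes an ODE in the single variable $Ra^2/D$. When this ratio returns to its input value, so does $\theta$.

The recovery of shape reported in [1] is therefore correct to leading order for wide barriers and wells of any height, once their tails are smoothly cut off. It is never exact, by Theorem 2. Gain and loss enter through the same ratio.

An exponential factor common to $D$, $R$ and $S$ only reparametrizes $t$. A barrier on such a background leaves the output width $1/\kappa$ unchanged to leading order, so the compression reported in [1] for this case does not occur for wide barriers.

### 5.3 Geometric conversion

Without SS, the law (14) says that $\theta$ is constant. When $S/R$ varies, $(\gamma,\sigma)$ can describe a loop, and the outcome is quite different.

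**Theorem 3.** *Regard $I$ as a function of $(P_V,\gamma,\sigma)$. Then*

$$\frac{\partial I}{\partial\sigma}=-\frac{8\sin\theta}{\gamma^2}\Big(\frac{\alpha^2}{\sin^2\alpha}-1\Big)<0, \tag{24}$$

*with the value $-8\sin^3\theta/3\sigma^2$ at $\gamma=0$. For any input fiber and any $\theta_0,\theta_1\in(0,\pi)$, there is a barrier with identical ends for which (14) carries $\theta_0$ to $\theta_1$.*

*Proof.* By (8), $\gamma I/8=\Omega(\theta,m)$, where $\Omega=m^{-1}\sin\theta-m^{-2}\alpha(1+m\cos\theta)$. Its derivatives are

$$\Omega_\theta=\sin^2\theta\,(\mu-N^{-2}),\qquad \Omega_m=\frac{\sin\theta}{m^2}\Big[\mu(2+m\cos\theta)-1-\frac{1+m\cos\theta}{N^2}\Big].$$

At fixed $P_V$, Eq. (9) gives $d\theta/dm=(\mu N^2-1-m\cos\theta)/(m^2\sin\theta)$. Hence

$$\frac{d\Omega}{dm}=\frac{\sin\theta}{m^2}(\mu^2N^2-1).$$

Since $\mu N=\alpha/\sin\alpha$ and $\partial_\sigma m=-m/\sigma$, this proves (24).

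Now take a rectangle $[\gamma_1,\gamma_2]\times[\sigma_1,\sigma_2]$ inside $|\gamma|<\sigma$, with the input fiber at $(\gamma_1,\sigma_1)$. Traverse it counterclockwise, pausing smoothly at the corners. On the vertical sides $P_V$ is constant. On the horizontal sides $dP_V/d\gamma=I/2$, and by (24) this slope is strictly smaller on the upper side.

By the ODE comparison principle, the return map $\mathcal R$ satisfies $\mathcal R(P)>P$ for all $P\in(0,2\pi)$. It is an increasing homeomorphism without fixed points. Its forward iterates thus tend to $2\pi$, and its backward iterates, obtained by reversing the loop, tend to $0$.

Finitely many circuits therefore carry $P_V$ past any target value. Letting $\sigma_2$ decrease to $\sigma_1$ deforms the total return map continuously to the identity. The intermediate value theorem gives a rectangle that hits the target. ∎

By Theorem 1, the solution of Eq. (1) performs this conversion, with an $O(\varepsilon)$ error in the output intensity. For instance, a shallow gray soliton can be made black. The change depends on the loop and not on the rate at which it is traversed, so it persists as $\varepsilon\to0$. In particular, no nonconstant function of $(\theta,\gamma,\sigma)$ is an adiabatic invariant.

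For weak SS, (8) and (9) give $P_V=2\theta-\sin2\theta+O(m)$ and $I=8\sin^3\theta/3\sigma+O(m)$. If $\gamma$ is a small parameter $\varrho$ times a fixed function, one loop changes the soliton angle by

$$\theta_{\rm out}-\theta_{\rm in}=\frac{\sin\theta_{\rm in}}{3}\oint\frac{d\gamma}{\sigma}+O(\varrho^2).$$

## 6. Summary and conclusion

We have determined how a dark soliton of the Vc-MNLSE crosses a wide barrier of arbitrary height. The soliton survives, remains smooth, and obeys $\dot P_V=\frac12I\dot\gamma$, even when it passes through the black state. It radiates the energy $\varepsilon W+O(\varepsilon^{3/2})$, and $W$ vanishes only when the effective coefficients are constant. Barriers with a fixed ratio of SS to Kerr nonlinearity restore the soliton to leading order if $Ra^2/D$ is restored. Barriers that vary the ratio $S/R$ can produce any prescribed output soliton.

These results concern one soliton in the defocusing regime and smooth barriers of finite length. The constants depend on the barrier and on the input soliton. Narrow barriers and collisions inside a barrier are not covered.
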